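\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[The spectrum of harmonic chains]{A short proof of the spectral
description of harmonic chains of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of $N$ harmonic oscillators in a constant magnetic field,
with a Langevin heat bath at one end. Becker, Menegaki and Yu located the
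spectrum of its Fokker--Planck operator at small friction and showed that the
spectral gap is of order $N^{-3}$ at every friction. We derive these results
from an energy identity and three short lemmas on a three-term recurrence. One
part of their statement, the location of the eigenvalues under Neumann boundary
conditions, is false; we disprove it and prove the correct version. The same
lemmas also give their theorem on next-to-nearest-neighbour interactions, with
sharper bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieder, Lebowitz and Lieb \cite{RLL67} computed the steady state of a harmonic
chain between two heat baths and found that it violates Fourier's law; see
\cite{BLR00} for the history. How fast a long chain relaxes to this state was
understood much later. Menegaki \cite{Men20} obtained the rate $N^{-3}$ from a
Lyapunov equation, an estimate on which the work of Lu \cite{Lu26} on anharmonic
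chains also relies. Becker and Menegaki \cite{BM22} showed that $N^{-3}$ is the
exact order of the spectral gap.

Becker, Menegaki and Yu \cite{BMY23} then described the whole spectrum, allowing
for a magnetic field. They reduce the eigenvalue problem to a secular equation,
expand it at each of its poles, and estimate the resulting singular sums by
integrals, which they evaluate explicitly. Two further arguments by
contradiction give the lower bounds on the real parts and on the gap.

In this article we prove their main theorem without these steps, by working with
the eigenvectors. The real part of an eigenvalue is comparable to the friction
times the weight of the eigenvector at the damped site. Since the eigenvectors
are sines or cosines of a complex angle, this weight can be read off. It is never
below order $N^{-3}$, because an eigenvector grows at most linearly away from the
damped site. The complete proof is in Sections \ref{s:OU}--\ref{s:main}. The
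later sections treat the Neumann correction and next-to-nearest-neighbour
interactions.

Several ingredients are known. The plane-wave ansatz is classical; for
boundary-driven quantum chains see Prosen \cite{Pro08}, and Guo and Poletti
\cite{GP16}, who found gaps of order $N^{-3}$ and $N^{-5}$. Piazza, Lepri and
Livi \cite{PLL01} computed the damping rates of the classical chain to first
order in the friction. The closest rigorous use of the ansatz is by Bernardin,
Grudsky, Maximenko and Soto-Gonz\'alez \cite{BGMS26}, who treat a tridiagonal
Toeplitz matrix with a constant corner perturbation of modulus less than one.
We borrow their fixed point method in Section \ref{s:neumann}. The energy
identity is standard, and Rouch\'e's theorem is also used in \cite{BMY23}.
Bounding an eigenvector by its boundary values is the idea of boundary
observability, as in \cite{IZ99}.

\subsection{The chain in a constant magnetic field}

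Define the discrete Laplacian $L$ on $\CC^N$ by
\[
(Lu)_n=2u_n-u_{n-1}-u_{n+1},\qquad u_0=\sigma u_1,\quad u_{N+1}=\sigma u_N ,
\]
where $\sigma=0$ gives Dirichlet and $\sigma=1$ Neumann boundary conditions.
The oscillators move in the plane, with mass $m>0$, coupling $\xi>0$, pinning
$\eta\ge0$ and magnetic field $B_0\in\RR$. The first one is coupled to a bath
with inverse temperature $\beta>0$ and friction $\gamma>0$. The Fokker--Planck
operator of \cite{BMY23} is, with $X=(p,q)\in\RR^{4N}$,
\begin{equation}\label{eq:L}
\mathcal L=-\langle X,M_{[N]}\nabla_X\rangle+m\gamma\beta^{-1}\Delta_{p_1},
\qquad
M_{[N]}=\begin{pmatrix}\Gamma\otimes I_2+\frac{B_0}{m}J&-\frac1m\\[2pt]
B_{[N]}\otimes I_2&-\frac{B_0}{m}J\end{pmatrix}.
\end{equation}
Here $\Gamma=\gamma e_1e_1^T$, $B_{[N]}=\xi L+\eta+B_0^2/(2m)$ and
$J=I_N\otimes\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

We choose the unit of time so that $\xi=m$. After diagonalising $J$ site by site
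and rescaling the second component by $m$, the matrix $M_{[N]}$ becomes
$T\oplus\overline T$, where
\begin{equation}\label{eq:T}
T=\begin{pmatrix}\Gamma+ib&-1\\K&-ib\end{pmatrix}
\end{equation}
with $b=B_0/m$, $K=L+\kappa$ and $\kappa=\eta/m+B_0^2/(2m^2)$. The dispersion
relation is
\[
\mu^\pm(\theta)=\pm i\sqrt{b^2+\kappa+x(\theta)},\qquad
x(\theta)=2-2\cos\theta .
\]

\subsection{The chain with next-to-nearest-neighbour interactions}

In the second model of \cite{BMY23}, the oscillators move on a line, $m=\xi=1$,
$B_0=0$ and $\sigma=0$. The generator is again given by \eqref{eq:L}, now on
$\RR^{2N}$, and $M_{[N]}$ is the matrix \eqref{eq:T} with $b=0$ and
\begin{equation}\label{eq:NNN}
K=f(L)+P,\qquad f(x)=\eta+(1+4\omega)x-\omega x^2,\qquad P=-2\omega e_1e_1^T .
\end{equation}
The parameter $\omega\in\RR$ is the strength of the additional interaction.

\subsection{Main results}

Let $\mu_j^\pm\in i\RR$, $j\in[N]$, be the eigenvalues of $T$ at zero friction.
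Let $V_j^\pm$ be the corresponding unit eigenvectors, with first entries
$V_j^\pm(1)$. The rescalings above change $|V_j^\pm(1)|$ only by bounded factors.
The spectrum of $\mathcal L$ is taken in $L^2$ of the invariant state, and the
spectral gap is
\[
g(N)=\inf\{\Re\lambda:\ \lambda\in\Spec(-\mathcal L)\setminus\{0\}\}.
\]

\begin{theo}[Full spectrum and gap]\label{theo:main}
Let $B_0\in\RR$ and $\eta\ge0$ be not both zero.
\begin{itemize}
\item[(i)] For either boundary condition, all $\gamma>0$ and all $N$, there is a
unique invariant state, and
\begin{equation}\label{eq:spec}
\Spec(-\mathcal L)=\sum_{\lambda\in\Spec(M_{[N]})}\lambda\cdot\mathbb N_0 .
\end{equation}
\item[(ii)] For either boundary condition and every $\gamma>0$, we have
$g(N)\sim N^{-3}$.
\item[(iii)] For Dirichlet boundary conditions there are $\gamma_0,c,C>0$ such
that the following holds for all $\gamma\le\gamma_0$ and all $N$. The $2N$ discs
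with centres $\mu_j^\pm$ and radii $C\gamma|V_j^\pm(1)|^2$ are disjoint. Each
contains exactly two eigenvalues $\lambda$ of $M_{[N]}$, counted with
multiplicity, and these satisfy
\begin{equation}\label{eq:annuli}
c\gamma|V_j^\pm(1)|^2\le\Re\lambda\le|\lambda-\mu_j^\pm|
< C\gamma|V_j^\pm(1)|^2 .
\end{equation}
\end{itemize}
\end{theo}

The inequalities \eqref{eq:annuli} give both the annuli and the bounds on the
real parts in \cite[Theorems 1 and 4]{BMY23}, with $\varepsilon(\gamma)=c\gamma$
and with no restriction on $N$. Thus Theorem \ref{theo:main} contains everything
asserted there, with one exception: the annuli and the bounds on the real parts
are also claimed for Neumann boundary conditions. That claim is false, and the
next theorem replaces it.

\begin{theo}[Neumann spectrum]\label{theo:neumann}
Let $\sigma=1$, let $B_0$ and $\eta$ be not both zero, and fix $\gamma>0$
sufficiently small. Put $\vartheta_j=\frac{2j-1}{2N-1}\pi$. For large $N$ the
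spectrum of $T$ is simple. It consists of eigenvalues $\lambda_j^\pm$,
$j\in[N-1]$, with
\begin{equation}\label{eq:neumann}
\Re\lambda_j^\pm\sim|\lambda_j^\pm-\mu^\pm(\vartheta_j)|
\sim N^{-1}\sin^2\vartheta_j ,
\end{equation}
and of two more eigenvalues, which converge as $N\to\infty$ to points with
strictly positive real part.
\end{theo}

\begin{rem}
For $\sigma=1$ we have $|V_j^\pm(1)|^2\le2/N$. The last two eigenvalues therefore
lie in none of the annuli of \cite{BMY23}, and they violate the upper bound on
the real parts. The lower bound fails too: $\Re\lambda_1^\pm\sim N^{-3}$, whereas
$|V_j^\pm(1)|^2\sim N^{-1}$ for all $j\le N/2$. The proof in \cite{BMY23} is
written for $\sigma=0$. It uses that $|V_j^\pm(1)|^2$ is at most of the order of
the eigenvalue spacing, which fails at the bottom of the Neumann band.
\end{rem}

\begin{rem}
We cite the arXiv version of \cite{BMY23}. Our $\mu_j^\pm$ and $V_j^\pm$ include
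the magnetic diagonal blocks, as in Proposition 2.1 and Theorem 4 there. We write
$-\mathcal L$ in \eqref{eq:spec} because $\mathcal L$ has its spectrum in the left
half-plane.
\end{rem}

The same method proves the other result of that paper, \cite[Theorem 2]{BMY23}.

\begin{theo}[Next-to-nearest neighbours]\label{theo:NNN}
Consider the model \eqref{eq:NNN} with $\gamma>0$.
\begin{itemize}
\item[(i)] If $|\omega|\le\frac14$, then $\mathcal L$ is hypoelliptic for all
$N$. If $1/\omega=-2(\cos\pi r+\cos\pi r')$ with distinct rationals
$r,r'\in(0,1)$, then $\mathcal L$ is not hypoelliptic for some $N$. Such $\omega$
are dense in $\{|\omega|>\frac14\}$. The same holds for
$P=-2\omega(e_1e_1^T+e_Ne_N^T)$.
\item[(ii)] If $\eta>0$ and $|\omega|\le\frac14$, then \eqref{eq:spec} holds and
$g(N)=\min\Re\Spec(M_{[N]})>0$. Moreover:
\begin{itemize}
\item[(a)] if $\omega=\frac14$, then $g(N)\lesssim N^{-5}$;
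\item[(b)] if $|\omega|<\frac14$, then $g(N)\sim N^{-3}$;
\item[(c)] if $|\omega|$ and $\gamma$ are small, the eigenvalues of $M_{[N]}$ can
be labelled $\lambda_j^\pm$ so that $\lambda=\lambda_j^\pm$ satisfies
\eqref{eq:annuli}, with $c,C$ independent of $N$, $\gamma$ and $\omega$.
\end{itemize}
\end{itemize}
\end{theo}

In \cite{BMY23} the bound in (a) is $N^{-4}$, with numerical evidence for
$N^{-5}$, and (b) is proved for small $\omega$.

\smallsection{Notation}
We write $A\lesssim B$ or $A=\OO(B)$ if $|A|\le CB$ with $C$ independent of $N$
and $j$, and $A\sim B$ if $A\lesssim B\lesssim A$. We set $[N]=\{1,\dots,N\}$ and
\[
\theta_j=\frac{j\pi}{N+1},\qquad s_j=\sin\theta_j\qquad(j\in[N]).
\]
For a sequence $\psi_0,\dots,\psi_{N+1}$, the symbol $\psi$ stands for the vector
$(\psi_1,\dots,\psi_N)$, and $\|\psi\|$ for its Euclidean norm. Square roots and
arctangents are principal branches.

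\section{The spectrum of the nearest-neighbour chain}

\subsection{The spectrum of Ornstein--Uhlenbeck operators}\label{s:OU}

As in \cite{BMY23}, we pass from $\mathcal L$ to $M_{[N]}$ by a general theorem
which involves no estimate in $N$. Apart from it, we use only textbook facts.

\begin{theo}[{\cite{Hor67}, \cite[Theorem 3.1]{MPP02}}]\label{theo:OU}
Let $\mathcal L=\tr(QD^2)-\langle X,M\nabla_X\rangle$ with real matrices $M$ and
$Q=Q^T\ge0$. Suppose that $Q$ annihilates no complex eigenvector of $M$;
equivalently, $\int_0^te^{-sM^T}Qe^{-sM}\,ds$ is invertible for $t>0$. Then
$\mathcal L$ is hypoelliptic. If in addition all eigenvalues of $M$ have positive
real part, there is a unique invariant probability measure, and on its $L^2$
space $\Spec(-\mathcal L)=\sum_{\lambda\in\Spec(M)}\lambda\cdot\mathbb N_0$.
\end{theo}

For both of our models, the first hypothesis says that every eigenvector of $T$
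has a non-zero first entry. Under both hypotheses, $g(N)=\min\Re\Spec(T)$.

\subsection{The eigenvectors of the chain}

We start with the energy identity.

\begin{lemm}[Energy identity]\label{lemm:energy}
Let $T$ be as in \eqref{eq:T}, with any symmetric $K$ such that
$0<k_0\le K\le k_1$. The eigenvectors of $T$ with eigenvalue $\lambda$ are the
vectors $(u,(\Gamma+ib-\lambda)u)$, where $u\ne0$ solves
\begin{equation}\label{eq:pencil}
(K+b^2+\lambda^2)u=\gamma z\,u_1e_1,\qquad z:=\lambda+ib .
\end{equation}
For any such solution,
\begin{equation}\label{eq:energy}
|z|\sim1\qquad\text{and}\qquad\Re\lambda\sim\gamma\,\frac{|u_1|^2}{\|u\|^2},
\end{equation}
with constants depending only on $k_0$, $k_1$, $b$ and an upper bound for
$\gamma$.
\end{lemm}

\begin{proof}
The first row of $T-\lambda$ determines the second component of an eigenvector,
and the second row is then \eqref{eq:pencil}. Let $\|u\|=1$ and
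$k=\langle u,Ku\rangle$. Pairing \eqref{eq:pencil} with $u$ gives
\[
z^2-(2ib+\gamma|u_1|^2)z+k=0 .
\]
Both roots of this quadratic are bounded and their product is $k\ge k_0$, so
$|z|\sim1$. Dividing by $z$ and taking real parts gives
$(1+k|z|^{-2})\Re\lambda=\gamma|u_1|^2$.
\end{proof}

For $\theta\in\CC$ consider the recurrence
\begin{equation}\label{eq:rec}
\psi_{n-1}+\psi_{n+1}=2\cos\theta\;\psi_n\quad(n\in[N]),\qquad
\psi_{N+1}=\sigma\psi_N .
\end{equation}
In vector form it reads $(L-x(\theta))\psi=(\psi_0-\sigma\psi_1)e_1$. Hence, if
$K=L+\kappa$ and $\lambda^2=-b^2-\kappa-x(\theta)$, then \eqref{eq:pencil} for
$u=\psi$ is \eqref{eq:rec} together with the boundary condition
\begin{equation}\label{eq:bc}
\psi_0=t\,\psi_1,
\end{equation}
where $t=\sigma+\gamma(\lambda+ib)$.

The next three lemmas concern only \eqref{eq:rec} and \eqref{eq:bc}, with a
general $t$. They give, in order, the lower bound on the gap, the upper bound on
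the gap, and the annuli.

\begin{lemm}[Linear growth]\label{lemm:growth}
For every $\theta\in\CC$, every solution of \eqref{eq:rec} satisfies
$|\psi_n|\le n(|\psi_0|+|\psi_1|)$ for $n\in[N]$. In particular,
$\|\psi\|^2\le N^3(|\psi_0|+|\psi_1|)^2$.
\end{lemm}

\begin{proof}
Write $2\cos\theta=\rho+\rho^{-1}$ with $|\rho|\le1$. For $0\le n\le N$ put
\[
a_n=\psi_n-\rho\psi_{n+1},\qquad d_n=\psi_{n+1}-\rho\psi_n .
\]
The recurrence gives $a_n=\rho a_{n-1}$ and $d_{n-1}=\rho d_n$. At the right end,
$d_N=-\rho a_N$ if $\sigma=0$, and $d_N=a_N$ if $\sigma=1$. Therefore
\[
|\psi_{n+1}|-|\psi_n|\le|d_n|\le|d_N|\le|a_N|\le|a_0|\le|\psi_0|+|\psi_1| .
\qedhere
\]
\end{proof}

To construct eigenvectors we use the following solution of \eqref{eq:rec}:
\[
\psi_n(\theta)=\begin{cases}\sin((N+1-n)\theta),&\sigma=0,\\
\cos((N+\frac12-n)\theta),&\sigma=1.\end{cases}
\]
If $t$ is a function of $\theta$, then \eqref{eq:bc} becomes a scalar equation
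for $\theta$.

\begin{lemm}[A slow mode]\label{lemm:edge}
Let $t$ be a function, possibly depending on $N$, such that $t(w/N)$ is
holomorphic in $|w|<4$ for large $N$ and converges there uniformly to a constant
$t_*\ne1$. Then for large $N$ equation \eqref{eq:bc} has a solution $\theta$ with
\[
|\theta|<4/N,\qquad|\psi_0|+|\psi_1|\lesssim N^{-1},\qquad\|\psi\|^2\sim N .
\]
\end{lemm}

\begin{proof}
Let $(\chi,w_*)=(\sin,\pi)$ if $\sigma=0$, and $(\chi,w_*)=(\cos,\pi/2)$ if
$\sigma=1$. Uniformly in $|w|<4$ and $0\le n\le N$,
\[
\psi_n(w/N)=\chi\big((1-\tfrac nN)w\big)+\OO(N^{-1}).
\]
Thus $\psi_0-t\psi_1\to(1-t_*)\chi(w)$, and Hurwitz's theorem gives zeros
$w_N\to w_*$. At these zeros, $(t-1)\psi_1=\psi_0-\psi_1=\OO(N^{-1})$ and
$\|\psi\|^2/N\to\int_0^1\chi(w_*y)^2\,dy=\frac12$.
\end{proof}

\begin{lemm}[All modes for small $t$]\label{lemm:small}
Let $\sigma=0$ and $0<\delta\le\frac14$. Let $t$ be holomorphic in
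$|\Im\theta|<\delta$, with $|t|\le\tau<\delta/3$. Then for each $j\in[N]$
equation \eqref{eq:bc} has a solution $\theta$ with
$|\theta-\theta_j|\le3\tau s_j/(N+1)$. With absolute constants, it satisfies
\[
|\psi_1(\theta)|\sim s_j,\qquad
|\cos\theta-\cos\theta_j|\lesssim\tau s_j^2/N,\qquad
\|\psi(\theta)-\psi(\theta_j)\|\lesssim\tau\sqrt N .
\]
\end{lemm}

\begin{proof}
The sine is $2$-Lipschitz in the strip $|\Im\theta|\le\frac14$, so
\begin{equation}\label{eq:sine}
\tfrac12s_j\le|\sin(\theta_j+\zeta)|\le\tfrac32s_j
\qquad\text{for }|\zeta|\le\tfrac14s_j .
\end{equation}
For $\theta=\theta_j+\phi/(N+1)$ with $|\phi|\le\delta s_j$ we thus have
\[
|\psi_0|=|\sin\phi|\ge\tfrac12|\phi|,\qquad
|\psi_1|=\big|\sin\big(\theta_j-\tfrac{N}{N+1}\phi\big)\big|
\in\big[\tfrac12s_j,\tfrac32s_j\big].
\]
Hence $|t\psi_1|<|\psi_0|$ on the circle $|\phi|=\delta s_j$. By Rouch\'e's
theorem, $\psi_0-t\psi_1$ has a zero inside, and there
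$|\phi|\le2|t\psi_1|\le3\tau s_j$. Integrating \eqref{eq:sine} from $\theta_j$ to
$\theta$ gives the bound on the cosines. The last bound follows from
$|\psi_n(\theta)-\psi_n(\theta_j)|\le2|\phi|$.
\end{proof}

\subsection{Full spectrum and spectral gap with magnetic field}\label{s:main}

By assumption $\kappa>0$. Fix $\delta\le\frac14$ such that
$\Re x(\theta)\ge-\kappa/2$ for $|\Im\theta|<\delta$. In this strip the functions
$\mu^\pm$ are holomorphic and bounded, and $\pm\Im\mu^\pm\ge\sqrt{\kappa/2}$.
Factoring a difference of squares, we get
\begin{equation}\label{eq:bilip}
|\mu^\pm(\theta)-\mu^\pm(\theta')|\sim|\cos\theta-\cos\theta'| .
\end{equation}
For the rest of this section we take $t(\theta)=\sigma+\gamma(\mu^\pm(\theta)+ib)$.
Every solution $\theta$ of \eqref{eq:bc} with $\psi(\theta)\neq0$ then gives an
eigenvalue $\lambda=\mu^\pm(\theta)$ of $T$, with $u=\psi(\theta)$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
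\emph{Step 1 - Lower bound on the gap, and part (i)}:
Let $\lambda$ be any eigenvalue of $T$, and let $u\ne0$ solve \eqref{eq:pencil}.
Since $x(\cdot)$ maps $\CC$ onto $\CC$, the vector $u$ extends to a solution of
\eqref{eq:rec} with $u_0=(\sigma+\gamma z)u_1$. As $|z|\lesssim1$, Lemma
\ref{lemm:growth} gives $\|u\|^2\lesssim N^3|u_1|^2$. Hence $u_1\neq0$, and
$\Re\lambda\gtrsim N^{-3}$ by \eqref{eq:energy}. Theorem \ref{theo:OU} now yields
(i) and $g(N)\gtrsim N^{-3}$.

\smallskip\noindent
\emph{Step 2 - Upper bound on the gap}:
The number $t(0)=\sigma+i\gamma(b\pm\sqrt{b^2+\kappa})$ is not real, so Lemma
\ref{lemm:edge} applies with $t_*=t(0)$. By \eqref{eq:energy}, the resulting
eigenvalue has $\Re\lambda\lesssim N^{-3}$. This proves (ii).

\smallskip\noindent
\emph{Step 3 - The annuli}:
Let $\sigma=0$ and $\gamma\le1$. In this step the constants do not depend on
$\gamma$. The eigenvectors of $L$ are the $\psi(\theta_j)$, with
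$|\psi_1(\theta_j)|=s_j$ and $\|\psi(\theta_j)\|^2=(N+1)/2$. Hence
\[
\mu_j^\pm=\mu^\pm(\theta_j),\qquad|V_j^\pm(1)|^2\sim s_j^2/N .
\]
Since $t=\OO(\gamma)$, Lemma \ref{lemm:small} applies for small $\gamma$. For each
$j$ and each sign it gives an eigenvalue $\lambda_j^\pm$ of $T$ with
$|u_1|\sim s_j$ and $\|u\|^2\lesssim N$. By \eqref{eq:energy} and
\eqref{eq:bilip},
\[
\gamma s_j^2/N\lesssim\Re\lambda_j^\pm\le|\lambda_j^\pm-\mu_j^\pm|
\lesssim\gamma s_j^2/N .
\]
The eigenvalue $\overline{\lambda_j^\mp}$ of $\overline T$ satisfies the same
bounds, because $\overline{\mu_j^\mp}=\mu_j^\pm$. This is \eqref{eq:annuli}.

It remains to count. For $k\ne j$, integrating \eqref{eq:sine} over a real
interval of length $s_j/(4N)$ gives $|\cos\theta_k-\cos\theta_j|\ge s_j^2/(8N)$.
So $|\mu_j^\pm-\mu_k^\pm|\gtrsim(s_j^2+s_k^2)/N$, while centres of opposite signs
are at distance $\gtrsim1$. The $2N$ discs are therefore disjoint for small
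$\gamma$. As $T$ and $\overline T$ have size $2N$, each disc contains exactly one
eigenvalue of each.
\end{proof}

\subsection{Full spectrum under Neumann boundary conditions}\label{s:neumann}

\begin{proof}[Proof of Theorem \ref{theo:neumann}]
\emph{Step 1 - Eigenvalues near the imaginary axis}:
We use a fixed point equation, as in \cite{BGMS26}. Let $\ell=N-\frac12$ and
$\theta=\vartheta_j+\phi/\ell$. Then $\psi_1=(-1)^j\sin\phi$ and
$\psi_0=(-1)^j\sin(\phi+\theta)$, so \eqref{eq:bc} holds if
\[
\phi=\Phi(\theta):=\arctan h(\theta),\qquad
h(\theta)=\frac{\sin\theta}{t(\theta)-\cos\theta}.
\]
On $[0,\pi]$ the denominator has real part $1-\cos\theta$ and non-zero imaginary
part. Thus $\Re h>0$ on $(0,\pi)$, and $h$ has simple zeros at $0$ and $\pi$. In
particular, $h$ avoids the cuts of the arctangent. So on a fixed complex
neighbourhood of $[0,\pi]$ the function $\Phi$ is holomorphic, and
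$|\Phi|\sim|\sin\Phi|\sim|\sin\theta|$.

For large $N$, the map $\theta\mapsto\vartheta_j+\Phi(\theta)/\ell$ is a
contraction of a closed disc of fixed radius about $\vartheta_j$. Its fixed point
$\theta$ satisfies $|\theta-\vartheta_j|\lesssim|\sin\theta|/N$. Hence the modulus
of the sine is $\sim\sin\vartheta_j$ on the segment from $\vartheta_j$ to
$\theta$, and
\[
|\psi_1|\sim\sin\vartheta_j,\qquad\|\psi\|^2\lesssim N,\qquad
|\cos\theta-\cos\vartheta_j|\lesssim N^{-1}\sin^2\vartheta_j .
\]
Now \eqref{eq:energy} and \eqref{eq:bilip} give \eqref{eq:neumann} for
$\lambda_j^\pm=\mu^\pm(\theta)$. For a given sign the fixed points are distinct,
since $\theta$ determines $\vartheta_j=\theta-\Phi(\theta)/\ell$. They lie in
$0<\Re\theta<\pi$, where the cosine is injective. We have therefore found $2N-2$
distinct eigenvalues, all with real part $\OO(1/N)$.

\smallskip\noindent
\emph{Step 2 - Two modes bound to the damped end}:
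Let $\rho=e^{i\theta}$ with $0<|\rho|<1$. Then $\psi_n(\theta)$ is proportional to
$\rho^n+\rho^{2N+1-n}$. By \eqref{eq:bc}, $\lambda=z-ib$ is an eigenvalue of $T$
if
\[
1+\gamma z=\frac{1+\rho^{2N+1}}{\rho+\rho^{2N}}
\qquad\text{and}\qquad
z^2-2ibz+\kappa+2-\rho-\rho^{-1}=0 .
\]
Use the first equation to eliminate $z$. The left side of the second is then
holomorphic in $\rho$ and converges locally uniformly as $N\to\infty$. In the
limit $\rho^{-1}=1+\gamma z$, and the equation becomes
\[
z^2-2ibz+\kappa=\frac{\gamma^2z^2}{1+\gamma z}.
\]
For small $\gamma$ this has roots $z_\pm$ near the two distinct non-zero numbers
$i(b\pm\sqrt{b^2+\kappa})$. Dividing by $z$ and taking real parts gives
\[
\Big(1+\frac{\kappa}{|z|^2}-\frac{\gamma^2}{|1+\gamma z|^2}\Big)\Re z
=\frac{\gamma^3|z|^2}{|1+\gamma z|^2}.
\]
Hence $\Re z_\pm>0$ for small $\gamma$, and $\rho_\pm=(1+\gamma z_\pm)^{-1}$ do
lie in the punctured unit disc. By Hurwitz's theorem, $T$ has eigenvalues
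converging to $z_\pm-ib$. For large $N$ these differ from each other and from
those of Step 1, so we have found all $2N$ eigenvalues.
\end{proof}

\section{Interactions with next-to-nearest neighbours}

In this section we prove Theorem \ref{theo:NNN}. For the model \eqref{eq:NNN},
equation \eqref{eq:pencil} reads
\begin{equation}\label{eq:pencil2}
(f(L)+\lambda^2)u=\alpha u_1e_1,\qquad\alpha=2\omega+\gamma\lambda .
\end{equation}

\subsection{Hypoellipticity and its failure}

Let $|\omega|\le\frac14$. By Theorem \ref{theo:OU} and \eqref{eq:pencil}, it
suffices to rule out $Ku=\nu u$ with $u\ne0$ and $u_1=0$. If $Pu=0$, such a $u$
is an eigenvector of $f(L)$. It is then an eigenvector of $L$, as $f$ is strictly
increasing on $[0,4]$. This contradicts $u_1=0$.

There remains the case $P=-2\omega(e_1e_1^T+e_Ne_N^T)$ with $\omega\ne0$. Put
$u_{-1}=u_0=u_{N+1}=0$ and $u_{N+2}=u_N$. Then
\[
\omega(u_{n+2}+u_{n-2})+u_{n+1}+u_{n-1}=(\eta+2+2\omega-\nu)u_n
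\qquad(n\in[N]).
\]
Let $y,y'$ be the roots of $f(2-2y)=\nu$, so that $y+y'=-1/(2\omega)$. For a
polynomial $p$ write $[p]=(p(y)-p(y'))/(y-y')$, read as a derivative if $y=y'$.
Let $U_{n-1}(\cos\theta)=\sin n\theta/\sin\theta$ be the Chebyshev polynomials.
The sequence $[U_{n-1}]$ solves the same recurrence, vanishes at $n=-1,0,1$ and
equals $2$ at $n=2$. So it is proportional to $u$, and the conditions at the right
end give $[U_N]=[U_{N+1}-U_{N-1}]=0$. Applying $[\,\cdot\,]$ to the identity
\[
(U_{N+1}-U_{N-1})^2=4+(U_1^2-4)\,U_N^2
\]
yields $(y+y')U_N(y)^2=0$. Hence $y$ and $y'$ are zeros of $U_N$ and lie in
$(-1,1)$. This contradicts $|y+y'|\ge2$.

For the failure of hypoellipticity we follow \cite{BMY23}. Choose $N$ so that
$(N+1)r$ and $(N+1)r'$ are even integers. The condition on $\omega$ gives
$f(x(\pi r))=f(x(\pi r'))=:\nu$. Thus
\[
u_n=\frac{\sin n\pi r}{\sin\pi r}-\frac{\sin n\pi r'}{\sin\pi r'}
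\]
defines a non-zero vector with $u_1=u_N=0$ and $Ku=\nu u$, for either $P$. Then
$\mathcal L$ annihilates the indicator function of
$\{\langle u,p\rangle^2+\nu\langle u,q\rangle^2>1\}$, which is not smooth. These
$\omega$ are dense in $\{|\omega|>\frac14\}$ because the numbers
$\cos\pi r+\cos\pi r'$ are dense in $(-2,2)$. This proves (i).

From now on let $\eta>0$, $|\omega|\le\frac14$ and $P=-2\omega e_1e_1^T$. Then
$K\ge\eta$. For $\omega\le0$ this follows from $f(L)\ge\eta$ and $P\ge0$. For
$\omega>0$ we have $K=\eta+L+\omega(4L-L^2-2e_1e_1^T)$, and the matrix in
brackets is diagonally dominant with positive diagonal. So Lemma
\ref{lemm:energy} applies, and $\Re\lambda>0$ for every eigenvalue since
$u_1\ne0$. Theorem \ref{theo:OU} gives the first assertion of (ii).

\subsection{The gap at the critical value}

Let $\omega=\frac14$, so that $f(x)=\eta+4-\frac14(4-x)^2$. Put
\[
\lambda=i\sqrt{\eta+4-\zeta/(4N^4)},\qquad u=(f(L)+\lambda^2)^{-1}e_1 .
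\]
We expand $u$ in eigenvectors of $L$ and use $4-x(\theta_{N+1-k})=x(\theta_k)$.
This gives
\[
\frac{u_1}{N}=\frac{N}{N+1}\sum_{k=1}^N\frac{8N^2s_k^2}{\zeta-N^4x(\theta_k)^2}
\longrightarrow S(\zeta):=\sum_{k\ge1}\frac{8\pi^2k^2}{\zeta-\pi^4k^4}.
\]
The convergence is locally uniform in $\pi^4<\Re\zeta<16\pi^4$, because
$Ns_k\le\pi k$ and $N^2x(\theta_k)\ge k^2$. On the interval $(\pi^4,16\pi^4)$ the
function $S$ runs from $+\infty$ to $-\infty$, so it has a zero. Since
$1/(N\alpha)\to0$, Hurwitz's theorem gives a bounded sequence $\zeta_N$ at which
$u_1=1/\alpha$, which is \eqref{eq:pencil2}. There $|u_1|\lesssim1$, while the
component $k=1$ alone gives $\|u\|^2\gtrsim N^8\cdot N^{-3}$. By
\eqref{eq:energy}, $\Re\lambda\lesssim N^{-5}$. This proves (a).

\subsection{The gap and the full spectrum below the critical value}

Let $|\omega|<\frac14$.

\smallskip\noindent
\emph{Step 1 - Reduction to the three-term recurrence}:
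Define $R=R(x)=(1+4\omega-\omega x-\omega L)^{-1}$. For $x\in[0,4]$, both $R^{-1}$
and $f'(x)$ lie between $1-4|\omega|$ and $1+4|\omega|$. Hence $R$, $f'$ and their
inverses are bounded, uniformly in $N$, on a fixed open neighbourhood
$D\subset\CC$ of $[0,4]$. We have $(f(L)-f(x))R=L-x$ and
$f'(x)R=1+\omega R(L-x)$. So if $\psi$ solves \eqref{eq:rec} with
$x=x(\theta)\in D$, then $u=R\psi$ satisfies
\begin{equation}\label{eq:transfer}
(f(L)-f(x))u=\psi_0e_1,\qquad f'(x)u_1=\psi_1+\omega R_{11}\psi_0,\qquad
\|u\|\sim\|\psi\| .
\end{equation}
For $\lambda=\pm i\sqrt{f(x)}$, equation \eqref{eq:pencil2} thus says
$\psi_0=\alpha u_1$. This is \eqref{eq:bc} with
\begin{equation}\label{eq:t2}
t=\frac{\alpha}{f'(x)-\omega\alpha R_{11}(x)}.
\end{equation}

\smallskip\noindent
\emph{Step 2 - Lower bound on the gap}:
Let $u$ be a unit solution of \eqref{eq:pencil2}. By \eqref{eq:energy} we must
show $|u_1|^2\gtrsim N^{-3}$, so we may assume that $|u_1|$ is below any fixed
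constant. As $f(L)$ is symmetric, $-\lambda^2$ lies within
$|\alpha u_1|\lesssim|u_1|$ of $f([0,4])$. Since $f(D)$ is open,
$-\lambda^2=f(x)$ for some $x\in D$. Then $\psi=R^{-1}u$ solves \eqref{eq:rec}
with $\psi_0=\alpha u_1$, and $|\psi_0|+|\psi_1|\lesssim|u_1|$ by
\eqref{eq:transfer}. Lemma \ref{lemm:growth} gives $1\lesssim N^3|u_1|^2$.

\smallskip\noindent
\emph{Step 3 - Upper bound on the gap}:
Let $\theta=w/N$ and $\lambda=i\sqrt{f(x)}$. Uniformly in $|w|<4$ we have $x\to0$
and $\alpha\to2\omega+i\gamma\sqrt\eta\notin\RR$. The Riemann sum
\[
R_{11}(x)=\frac2{N+1}\sum_{k=1}^N
\frac{s_k^2}{1+4\omega-\omega x-\omega x(\theta_k)}
\]
tends to a real constant. Hence $1/t=f'(x)/\alpha-\omega R_{11}(x)$ tends to a
non-real constant. Lemma \ref{lemm:edge} and \eqref{eq:transfer} give a solution
of \eqref{eq:pencil2} with $|u_1|^2/\|u\|^2\lesssim N^{-3}$. Together with
\eqref{eq:energy} and Step 2, this proves (b).

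\smallskip\noindent
\emph{Step 4 - The annuli}:
Let $\varepsilon=|\omega|+\gamma$ be small. The constants below do not depend on
$\omega$ or $\gamma$. On a fixed strip $|\Im\theta|<\delta$ we have
$\Re f(x)\ge\eta/2$, both $R$ and $f'(x)$ equal $1+\OO(\varepsilon)$, and the
function \eqref{eq:t2} is $\OO(\varepsilon)$. For each $j$ and each sign, Lemma
\ref{lemm:small} and \eqref{eq:transfer} give an eigenvalue
$\lambda=\lambda_j^\pm$ with
\[
|u_1|\sim s_j,\qquad\|u-\psi(\theta_j)\|\lesssim\varepsilon\sqrt N .
\]
For a given sign the corresponding $\theta$ lie in disjoint discs in
$0<\Re\theta<\pi$, and $f$ is injective on any fixed bounded set once $\omega$ is
small. So these $2N$ eigenvalues are distinct and exhaust the spectrum.

The same construction at $\gamma=0$ gives all the frictionless eigenvalues
$\mu=\mu_j^\pm$, with vectors $u^0$ that satisfy $Ku^0=-\mu^2u^0$ and the same two
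estimates. Since $\|\psi(\theta_j)\|^2=(N+1)/2$, we get
\[
\|u\|^2\sim\|u^0\|^2\sim|\langle u^0,u\rangle|\sim N,\qquad
|V_j^\pm(1)|^2\sim s_j^2/N .
\]
Pairing \eqref{eq:pencil} with $u^0$ gives
$(\lambda^2-\mu^2)\langle u^0,u\rangle=\gamma\lambda\,\overline{u^0_1}\,u_1$. As
$|\lambda|\sim|\lambda+\mu|\sim1$, it follows that
$|\lambda-\mu|\sim\gamma s_j^2/N$. Finally, $\Re\lambda\sim\gamma s_j^2/N$ by
\eqref{eq:energy}. This proves (c) and completes the proof of Theorem
\ref{theo:NNN}. \qed

\end{document}
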